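\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\eqdef}{\stackrel{\rm def}{=}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\J}{{\sf J}^\delta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\oK}{{\sf K}}
\newcommand{\oL}{{\sf L}}
\newcommand{\oM}{{\sf M}}
\newcommand{\oN}{{\sf N}}
\newcommand{\oS}{{\sf S}}
\newcommand{\oT}{{\sf T}}
\newcommand{\oW}{{\sf W}}
\newcommand{\oZ}{{\sf Z}}
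\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}

\title{Critical strength and cubic lifespan\\ for a rectified deep water model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the quadratic model for deep water gravity waves, regularized by a Fourier multiplier $J(\delta D)$ as proposed by Duch\^ene and Melinand. These authors proved uniform bounds on a time interval of length $1/\epsilon$, where $\epsilon$ is the steepness, provided that $\delta\gtrsim\epsilon$. They also observed numerically a loss of stability at $\delta\approx\epsilon^2$. We locate this transition, including its constant, and we lengthen the time interval. There is an explicit number $\beta_\star$, computed from $J$ and from the linear evolution of the initial data, with the following properties. If $\delta\geq\beta\epsilon^2$ with $\beta>\beta_\star$, the solution is uniformly bounded in Sobolev spaces on a time interval of length $1/\epsilon^2$. If $\delta\leq\beta\epsilon^2$ with $\beta<\beta_\star$, then as $\epsilon\to0$ arbitrarily small perturbations of the data produce arbitrarily large solutions in bounded time. The results hold in horizontal dimensions one and two. The bounds are uniform in the deep water regime, infinite depth included.
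\end{abstract}

\section{Introduction}

\subsection{Motivation}

A common way to compute surface gravity waves is to truncate the expansion of the Dirichlet-to-Neumann operator in powers of the surface elevation~\cite{CS}. The resulting schemes amplify high wavenumbers. Ambrose, Bona and Nicholls~\cite{ABN} argued that the cause lies in the truncated equations themselves rather than in their discretization.

For the quadratic truncation, Duch\^ene and Melinand~\cite{DM} identified the destabilizing term and showed that it can be neutralized by a regularizing operator, which they call a \emph{rectifier}. Their well-posedness theorem~\cite[Theorem~3.2]{DM} controls waves of steepness $\epsilon$ up to times of order $1/\epsilon$ when the strength $\delta$ of the rectifier satisfies $\delta\gtrsim\epsilon$. Their simulations indicate that the true threshold is proportional to $\epsilon^2$. For such values of $\delta$, however, their lower bound $\min(1/\epsilon,\delta/\epsilon^2)$ for the existence time~\cite[Proposition~6.2]{DM} is only of order one. We are not aware of a later improvement of these bounds. In this work we determine the threshold, and we show that solutions above it are controlled up to times of order $1/\epsilon^2$.

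\subsection{The equations and the critical strength}

Let $d\in\{1,2\}$, $\mu\in[1,\infty]$ and $G^\mu_0=|D|\tanh(\sqrt\mu|D|)$, with $G^\infty_0=|D|$. The rectified model for the surface elevation $\zeta$ and the trace $\psi$ of the velocity potential is
\begin{equation}\label{RWW2}\tag{RWW2}
\left\{\begin{array}{l}
\partial_t\zeta-G^\mu_0\psi+\epsilon G^\mu_0\big((\J\zeta)G^\mu_0\psi\big)+\epsilon\nabla\cdot\big((\J\zeta)\nabla\psi\big)=0,\\[1ex]
\partial_t\psi+\zeta+\frac\epsilon2\J\big(|\nabla\psi|^2-(G^\mu_0\psi)^2\big)=0,
\end{array}\right.
\end{equation}
where $x\in\RR^d$ and $\J=J(\delta D)$. We work with the same class of symbols as in~\cite{DM}; see Definition~\ref{D.J}. It contains the Lipschitz symbol $J(\xi)=\min(1,|\xi|^{-1})$ recommended there.

Given initial data, let $(\zeta_{\rm lin},\psi_{\rm lin})$ be the solution to~\eqref{RWW2} with $\epsilon=0$. For $T\in(0,\infty]$ we set
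\begin{equation}\label{eq.beta}
\beta_\star(T)\eqdef\Big(\sup_{\xi\in\RR^d}|\xi|J(\xi)^2\Big)\Big(\sup_{0\leq t<T}\big|G^\mu_0\psi_{\rm lin}(t,\cdot)\big|_{L^\infty}^2\Big).
\end{equation}
The second factor is the square of the largest vertical velocity at the surface of the linear wave.

\subsection{Description of the results and recommendations}

We prove that \emph{the critical strength on the time interval $[0,T]$ is $\beta_\star(T)\,\epsilon^2$ to leading order}.

Above this value, Theorem~\ref{T.WP} gives uniform bounds for any $T\leq T_0/\epsilon^2$. Thus the condition $\delta\gtrsim\epsilon$ and the time $1/\epsilon$ of~\cite{DM} are replaced, simultaneously, by $\delta\gtrsim\epsilon^2$ and $1/\epsilon^2$. The model neglects terms of size $\epsilon^2$, so this covers the whole time scale on which its consistency error is small.

Below this value, Theorem~\ref{T.IN} shows that uniform bounds fail in every neighborhood of the given data. This holds for all data and for the whole range $0<\delta\leq\beta\epsilon^2$, $\beta<\beta_\star(T)$.

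In practice, \eqref{eq.beta} allows one to choose $\delta$ from a linear computation. Consider for example the setting of~\cite[Section~2]{DM}, namely $\zeta_0=e^{-x^2}$, $\psi_0=0$, $\mu=1$ and $J=\min(1,|\xi|^{-1})$. A rough quadrature at $x=0$, $t=1.25$ gives $|G^\mu_0\psi_{\rm lin}|\approx0.73$, which suggests a critical strength near $0.005$ when $\epsilon=0.1$. The experiments reported there show no instability for $\delta=0.01$ and a clear one for $\delta=0.002$. This comparison is an illustration and plays no role in the proofs.

\subsection{Discussion and prospects}

\paragraph{The mechanism}
Let $B=\epsilon G^\mu_0\psi$. If we freeze the coefficients and ignore advection, a short wave with wave vector $\xi$ oscillates at the frequency $|\xi|^{1/2}(1-X^2)^{1/2}$, where $X=BJ(\delta\xi)|\xi|^{1/2}$. The condition $|X|<1$ is the Rayleigh--Taylor condition of~\cite{DM}, and~\eqref{eq.beta} is obtained by evaluating it on the linear wave.

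\paragraph{Reaching the time $1/\epsilon^2$}
When $\delta\approx\epsilon^2$, both $X$ and $\partial_tX$ are of order one. The short waves are then far from linear, however small $\epsilon$ is. Our energy combines three devices.
\begin{enumerate}
\item We measure short waves by their action, which is an adiabatic invariant, rather than by their energy.
\item We remove the cubic terms in the energy estimate by a normal form correction.
\item The remaining errors are quartic, but they carry a large factor $\delta^{-1/2}$ and would still limit the time to $1/\epsilon$. They are located where the long waves are, and long waves travel faster than short ones. We absorb them with a weight built from the local smoothing estimate for the long waves.
\end{enumerate}

\paragraph{Related work}
Normal forms for dispersive equations go back to Shatah~\cite{Shatah}. Our second device follows the modified energy method, which gives a lifespan $1/\epsilon^2$ for the full water waves system in the works of Hunter, Ifrim and Tataru~\cite{HIT} and of Harrop-Griffiths, Ifrim and Tataru~\cite{HGIT}. Dispersion gives longer lifespans; see Zheng~\cite{Zheng}, and~\cite{PSTT} for Whitham-type models. These results do not apply to~\eqref{RWW2}, since the term $X^2$ has no counterpart in those equations. The third device is a variant of Alinhac's ghost weight~\cite{Alinhac}. It is also close in spirit to the interaction Morawetz functionals used for quasilinear equations by Ifrim and Tataru~\cite{IT}.

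Instability at a transition from hyperbolicity to ellipticity was studied by Lerner, Nguyen and Texier~\cite{LNT}. We also use wave packets. The Hamiltonian structure lets us move the perturbation back to the initial time, so we need no assumption on the way the transition occurs.

\paragraph{Limitations and open questions}
We assume that the data are in $H^6$, whereas~\cite{DM} needs only $H^3$ if $d=1$ and $H^4$ if $d=2$. Our amplification constant is not arbitrarily close to one. We do not treat the borderline case $\delta/\epsilon^2\to\beta_\star$. Below the threshold we prove norm inflation for perturbed data, not blowup. Finally, we do not claim that the time $1/\epsilon^2$ is optimal: the simulations in~\cite{DM} suggest global existence above the threshold, and we have not proved it.

\subsection{Outline}

Section~\ref{S.main} contains the notations and the statements. Section~\ref{S.tech} collects bilinear, dispersive and commutator estimates. We prove the instability result in Section~\ref{S.IN} and the well-posedness result in Section~\ref{S.WP}.

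\section{Main results}\label{S.main}

We use the following notations.
\begin{itemize}
\item We write $\jp\xi=(1+|\xi|^2)^{1/2}$, $\Lambda=\jp D$ and $|f|_{H^s}=|\Lambda^sf|_{L^2}$. The $L^2$ inner product is $(\cdot,\cdot)$, and $\|\cdot\|$ is the operator norm on $L^2$.
\item We set $\omega(\xi)=(|\xi|\tanh(\sqrt\mu|\xi|))^{1/2}$. We often use the same letter for a symbol and for the corresponding Fourier multiplier, so that $G^\mu_0=\omega^2$.
\item Constants implicit in $\lesssim$, $\approx$ and $\cO(\cdot)$ may depend on $J$, but never on $\epsilon$ or $\delta$. They do not depend on $\mu$, except in Section~\ref{S.IN} where $\mu$ is fixed.
\item We use the matrices
$\Omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$,
$\Sigma_1=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and
$\Sigma_3=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$.
\item We regard~\eqref{RWW2} as a system for $U=(\zeta,\omega\psi)\in H^s\eqdef H^s(\RR^d;\RR^2)$. For $\mu<\infty$, $|U|_{H^s}$ is the norm used in~\cite{DM}.
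\end{itemize}

\begin{Definition}[{\cite[Definition~3.1]{DM}}]\label{D.J}
A symbol $J$ defines \emph{regular rectifiers} if it is real-valued and even, and if $\jp\cdot J$ and $\jp\cdot\nabla J$ belong to $L^\infty(\RR^d)$.
\end{Definition}

We fix such a symbol throughout and set $j_\star\eqdef\sup_\xi|\xi|^{1/2}|J(\xi)|$.

\begin{Theorem}[Well-posedness]\label{T.WP}
Let $d\in\{1,2\}$, $s\geq6$, $M>0$ and $\theta>0$. There exist $T_0>0$ and $C>0$ such that the following holds. Let $\mu\in[1,\infty]$, $\epsilon\in(0,1]$, and $U_0\in H^s$ with $|U_0|_{H^6}\leq M$. Assume that
\[0<T\leq T_0/\epsilon^2\qquad\text{and}\qquad\delta\geq\big(\beta_\star(T)+\theta\big)\epsilon^2.\]
Then~\eqref{RWW2} has a unique solution $U\in\cC([0,T];H^s)$ with $U(0)=U_0$, and
\[\sup_{t\in[0,T]}|U(t)|_{H^s}\leq C\,|U_0|_{H^s}.\]
\end{Theorem}

The linear flow preserves $|U|_{H^6}$, so that $\beta_\star(\infty)\leq j_\star^2|U_0|_{H^6}^2$. After rescaling $U$ we obtain the following statement, which can be compared directly with~\cite[Theorem~3.2]{DM}.

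\begin{Corollary}
Let $s\geq6$. There exist $T_0,C>0$ such that, if $U_0\in H^s$, $M_0\eqdef|U_0|_{H^6}$, $0<\epsilon M_0\leq1$ and $\delta\geq(1+j_\star^2)(\epsilon M_0)^2$, then for any $\mu\in[1,\infty]$ the solution exists on $[0,T_0/(\epsilon M_0)^2]$ and satisfies $|U(t)|_{H^s}\leq C|U_0|_{H^s}$ there.
\end{Corollary}

Our second result shows that the constant $\beta_\star(T)$ cannot be lowered, whatever the data.

\begin{Theorem}[Instability]\label{T.IN}
Let $d\in\{1,2\}$, $s\geq6$, $\mu\in[1,\infty]$, $U_0\in H^s$, $T\in(0,\infty)$ and $0<\beta<\beta_\star(T)$. For any $r,R>0$ there exists $\epsilon_0>0$ such that the following holds whenever
\[0<\epsilon\leq\epsilon_0\qquad\text{and}\qquad0<\delta\leq\beta\epsilon^2.\]
There exist $t_1\in[0,T]$ and a solution $U\in\cC([0,t_1];H^s)$ to~\eqref{RWW2} such that
\[|U(0)-U_0|_{H^s}\leq r\qquad\text{and}\qquad|U(t_1)|_{H^s}>R.\]
\end{Theorem}

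The quantity $\beta_\star(T)^{1/2}$ is a Lipschitz function of $U_0\in H^6$. Hence, if $\delta\geq\beta\epsilon^2$ with $\beta>\beta_\star(T)$ and $\epsilon$ is small, Theorem~\ref{T.WP} bounds the flow on $[0,T]$ on a fixed neighborhood of $U_0$. This is exactly the property that fails in Theorem~\ref{T.IN}.

\section{Technical ingredients}\label{S.tech}

We set $u=(u_1,u_2)\eqdef\epsilon U$, $B\eqdef\omega u_2$ and $V\eqdef\omega^{-1}\nabla u_2$. Then~\eqref{RWW2} becomes
\begin{equation}\label{eq.u}
\partial_tu=\omega\Omega u+\cN(u),\qquad
\cN(u)=\begin{pmatrix}-\omega^2(B\,\J u_1)-\nabla\cdot(V\,\J u_1)\\[.5ex]\frac12\omega\J(B^2-|V|^2)\end{pmatrix}.
\end{equation}
This reads $\partial_tu=\omega\Omega\nabla\cH(u)$, where $\nabla\cH$ is the $L^2$ gradient of
\[\cH=\tfrac12|u|_{L^2}^2+\cH_3,\qquad\cH_3=\tfrac12\int(\J u_1)(|V|^2-B^2)\dd x.\]
We write $\cN(u,v)$ for the symmetric bilinear map associated with $\cN$. We shall often use that $J_\delta\eqdef J(\delta\cdot)$ satisfies $|\nabla J_\delta(\xi)|\lesssim|\xi|^{-1}$. Multilinear Fourier multipliers are always estimated by Young's inequality, together with the bound $|\jp\cdot^k\widehat f|_{L^1}\lesssim|f|_{H^{k+2}}$.

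\begin{Lemma}\label{L.omega}
Uniformly in $\mu\in[1,\infty]$, and with primes denoting radial derivatives,
\[\omega(\xi)\leq|\xi|^{1/2},\qquad|\xi|/\omega(\xi)\leq\jp\xi^{1/2},\qquad\omega'(r)\geq\tfrac12\jp r^{-1/2}.\]
Moreover $|\partial^\alpha(\omega(\xi)-|\xi|^{1/2})|\lesssim_\alpha e^{-|\xi|}$ for $|\xi|\geq1$, and $-\omega''$ is bounded below by a positive constant on each compact subset of $(0,\infty)$.
\end{Lemma}
\begin{proof}
The first three bounds follow from $r/\jp r\leq\tanh(\sqrt\mu r)\leq1$ and $\omega'\geq\omega/(2r)$. The fourth follows from the exponential decay of $1-\tanh$ and of its derivatives. For $\mu=1$, with $h=\tanh r$ and $c=1-h^2$, we have
\[-4\omega^3\omega''=(h-rc)^2+4r^2h^2c>0.\]
By scaling, $\omega''<0$ for all finite $\mu$, and this is clear for $\mu=\infty$. We conclude by the continuity of $\omega''$ with respect to $(r,\mu)\in(0,\infty)\times[1,\infty]$.
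\end{proof}

With $\xi=\xi_1+\xi_2$, the two components of $\cN$ have the symbols
\[n_1=J_\delta(\xi_1)\frac{\xi\cdot\xi_2-\omega(\xi)^2\omega(\xi_2)^2}{\omega(\xi_2)},\qquad
n_2=\frac{\omega(\xi)J_\delta(\xi)}2\Big(\frac{\xi_1\cdot\xi_2}{\omega(\xi_1)\omega(\xi_2)}+\omega(\xi_1)\omega(\xi_2)\Big).\]
They act on $\widehat u_1(\xi_1)\widehat u_2(\xi_2)$ and on $\widehat u_2(\xi_1)\widehat u_2(\xi_2)$ respectively. The cancellation in~\eqref{eq.n-a} below is the one exploited in~\cite[Section~4]{DM}.

\begin{Lemma}\label{L.N}
If $|\xi_1|\leq|\xi_2|/2$, then
\begin{equation}\label{eq.n-a}
|\xi\cdot\xi_2-\omega(\xi)^2\omega(\xi_2)^2|\lesssim\jp{\xi_1}^2\qquad\text{and}\qquad|n_1|\lesssim\jp{\xi_1}^2\jp\xi^{-1/2}.
\end{equation}
For all frequencies, with $\xi_{\min}=\min(|\xi_1|,|\xi_2|)$,
\begin{equation}\label{eq.n-b}
|n_1|+|n_2|\lesssim\min(\jp\xi,1+\delta^{-1})\jp{\xi_{\min}}^2.
\end{equation}
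Consequently, for $k\geq0$ and $L\geq1$,
\begin{align}
|\cN(u,v)|_{H^k}&\lesssim|u|_{H^4}|v|_{H^{k+1}}+|u|_{H^{k+1}}|v|_{H^4},\label{eq.N1}\\
|\cN(u,v)|_{H^k}&\lesssim(1+\delta^{-1})\big(|u|_{H^4}|v|_{H^k}+|u|_{H^k}|v|_{H^4}\big),\label{eq.N2}\\
\big||D|^{-1}\one_{|D|\geq L}\cN(u)\big|_{L^2}&\lesssim|u|_{H^4}\big|\one_{|D|\geq L/2}\,u\big|_{L^2}.\label{eq.N3}
\end{align}
\end{Lemma}
\begin{proof}
Lemma~\ref{L.omega} gives
\begin{equation}\label{eq.crude}
|n_1|\lesssim|J_\delta(\xi_1)||\xi|\jp{\xi_2}^{1/2},\qquad|n_2|\lesssim|J_\delta(\xi)|\jp\xi\jp{\xi_{\min}}.
\end{equation}
We have $0\leq|\xi||\xi_2|-\xi\cdot\xi_2\leq\frac12|\xi_1|^2$, and $|\xi||\xi_2|-\omega(\xi)^2\omega(\xi_2)^2=\cO(1)$ when $|\xi|\approx|\xi_2|$. This proves~\eqref{eq.n-a}, where we use~\eqref{eq.crude} if $|\xi_2|\leq1$. If instead $|\xi_1|>|\xi_2|/2$, then $|\xi|\leq3|\xi_1|$ and $|\xi_2|\leq2\xi_{\min}$. Since $|J_\delta(\xi)||\xi|\lesssim\delta^{-1}$, we obtain~\eqref{eq.n-b} from~\eqref{eq.n-a} and~\eqref{eq.crude}. The last three estimates follow because $\max(|\xi_1|,|\xi_2|)\geq|\xi|/2$.
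\end{proof}

The next lemma explains why the linear evolution determines the threshold, even at times of order $1/\epsilon^2$.

\begin{Lemma}\label{L.lin}
Let $u\in\cC([0,T];H^6)$ solve~\eqref{eq.u} with $|u|_{H^6}\leq A$. Let $u_{\rm lin}=e^{t\omega\Omega}u(0)$ and $B_{\rm lin}=\omega u_{{\rm lin},2}$. For every $\nu\in(0,1)$ there is $C_\nu$, independent of $\mu$ and $\delta$, such that
\[|(B-B_{\rm lin})(t)|_{L^\infty}\lesssim\nu^{1/2}A+C_\nu A^2\,t^{1/2}.\]
\end{Lemma}
\begin{proof}
Let $\phi\in\cC_c^\infty(\RR^d\setminus\{0\};[0,1])$ be equal to $1$ for $\nu\leq|\xi|\leq1/\nu$. Since $(1-\phi)\omega\leq\nu^{1/2}\jp\xi$, the part $(1-\phi(D))(B-B_{\rm lin})$ is $\cO(\nu^{1/2}A)$ in $L^\infty$.

By Duhamel's formula, $\phi(D)(B-B_{\rm lin})$ is a finite sum of terms $\int_0^te^{\pm\ii(t-t')\omega}m(D)F(t')\dd t'$. Here $F$ is one of the products in~\eqref{eq.u}, so that $|F|_{L^1}\lesssim A^2$. The symbol $m$ is Lipschitz and supported in ${\rm supp}\,\phi$, with bounds depending only on $\nu$. We write the kernel of $e^{\pm\ii t\omega}m(D)$ in polar coordinates. The second radial derivative of the phase is $\pm t\omega''$. By Lemma~\ref{L.omega} and van der Corput's lemma~\cite[Chapter~VIII, \S1.2]{Stein}, the kernel is bounded by $C_\nu t^{-1/2}$. Integration in $t'$ completes the proof.
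\end{proof}

We now construct the weight used in the energy estimates. A \emph{coefficient of degree $k$}, with $k\leq3$, is a function $b=\mathfrak p(D)u_i$, where $i\in\{1,2\}$ and $\mathfrak p$ is a product of $k$ symbols taken among $\omega$ and the $\ii\xi_j/\omega$. Thus $B$ and the components of $V$ are coefficients of degree $1$. We set
\begin{equation}\label{eq.rho}
\rho[u]^2\eqdef\jp\cdot^{-2}*\sum_{b}\sum_{|\alpha|\leq3}|\partial^\alpha b|^2,\qquad
g[u]\eqdef\int_0^\infty\rho[e^{\tau\omega\Omega}u]^2\dd\tau,\qquad|f|_\rho\eqdef|\rho[u]f|_{L^2},
\end{equation}
where $b$ runs over the finitely many coefficients.

\begin{Lemma}\label{L.g}
We have $|\rho[u]|_{W^{3,\infty}}\lesssim|u|_{H^5}$, and $g$ is a bounded quadratic map from $H^5$ to $W^{3,\infty}$. Along $H^6$ solutions to~\eqref{eq.u},
\[|\partial_tg+\rho^2|_{L^\infty}\lesssim|u|_{H^6}^3.\]
\end{Lemma}
\begin{proof}
Since $|\partial^\alpha\jp x^{-2}|\lesssim\jp x^{-2}$, we have $|\partial^\alpha\rho|\lesssim\rho$ and $|\partial^\alpha g|\lesssim g$. Each $\partial^\alpha b$ in~\eqref{eq.rho} is obtained from $u$ by a multiplier of order at most $9/2$, so $\rho\lesssim|u|_{H^5}$. The bound $g\lesssim|u|_{H^5}^2$ follows from the local smoothing estimate (see~\cite{CoSa,KPV})
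\[\sup_{y\in\RR^d}\int_\RR\int_{\RR^d}\jp{x-y}^{-2}|e^{\ii\tau\omega}v|^2\dd x\dd\tau\lesssim|v|_{H^{1/4}}^2.\]
Let us check that this estimate is uniform in $\mu$. We may assume that $\widehat v$ is supported in one of the sectors $\pm\xi_j\geq|\xi|/\sqrt d$. There $\xi_j\mapsto\omega(\xi)$ is monotone and $|\partial_j\omega|\gtrsim\jp\xi^{-1/2}$. We take $\omega$ as a variable in place of $\xi_j$, and apply Plancherel's theorem in $\tau$ and in the other space variable, if there is one. For each fixed $x_j$, the integral of $|e^{\ii\tau\omega}v|^2$ in these variables is then a constant times $\int|\widehat v|^2|\partial_j\omega|^{-1}\dd\xi$. It remains to integrate against $\jp{x_j-y_j}^{-2}$.

Finally, the derivative of $g$ along the linear flow is $-\rho^2$ by definition, and $|\cN(u)|_{H^5}\lesssim|u|_{H^6}^2$ by~\eqref{eq.N1}.
\end{proof}

The following weighted estimates require only one derivative of the symbol. This is what allows us to treat Lipschitz rectifiers.

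\begin{Lemma}\label{L.weight}
Let $m$ be a bounded Lipschitz symbol.
\begin{enumerate}
\item[(i)] If $\oT$ is an operator with $\|\oT\|+\sum_j\|[x_j,\oT]\|\leq1$, then $|\oT f|_\rho\lesssim|f|_\rho$.
\item[(ii)] If $b$ is a coefficient, then $|bf|_{L^2}\lesssim|f|_\rho$ and $|[m(D),b]f|_{L^2}\lesssim|\nabla m|_{L^\infty}|f|_\rho$.
\item[(iii)] If $b$ is any function in $H^3$ or in $W^{3,\infty}$, and $|b|_3$ is the corresponding norm, then $\|[m(D),b]\|\lesssim|\nabla m|_{L^\infty}|b|_3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Under the assumption of (i), $|\jp{x-y}\oT^*f|_{L^2}\lesssim|\jp{x-y}f|_{L^2}$ uniformly in $y$. By duality, $|\jp{x-y}^{-1}\oT f|_{L^2}\lesssim|\jp{x-y}^{-1}f|_{L^2}$. We square this inequality and integrate it against $\sum|\partial^\alpha b(y)|^2\dd y$ to obtain (i).

Let $(\phi_n)_{n\in\mathbb Z^d}$ be a smooth partition of unity made of translates of one function, with $\phi_n$ supported in $\{|x-n|\leq2\}$. Let $Q_n=\{|x-n|\leq3\}$. For a coefficient $b$ we have
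\[|b|_{L^\infty(Q_n)}\lesssim|b|_{H^3(Q_n)}\lesssim\inf_{Q_n}\rho,\]
which gives the first estimate in (ii).

For the commutator, assume that $|\nabla m|_{L^\infty}=1$. Write $m=m_0+m_1$ with $m_0=m*\vartheta$, where $\vartheta$ is a Schwartz function with integral $1$ whose inverse Fourier transform is supported in the unit ball. Then $|m_1|_{W^{1,\infty}}\lesssim1$. The terms $m_1(D)bf$ and $b\,m_1(D)f$ can therefore be estimated separately, using (i). The kernel of $m_0(D)$ is supported in the unit ball, so that
\[[m_0(D),b]f=\sum_n\one_{Q_n}[m_0(D),\phi_nb](\one_{Q_n}f).\]
Moreover $\|[m_0(D),\phi_nb]\|\lesssim\big||\cdot|\widehat{\phi_nb}\big|_{L^1}\lesssim|b|_{H^3(Q_n)}$. As the balls $Q_n$ have bounded overlap,
\[|[m_0(D),b]f|_{L^2}^2\lesssim\sum_n|b|_{H^3(Q_n)}^2|f|_{L^2(Q_n)}^2.\]
This proves (ii) and (iii).
\end{proof}

\section{Instability; proof of Theorem~\ref{T.IN}}\label{S.IN}

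In this section we set
\[\oL_1[u]\eqdef-\tfrac12\big(B\,\J|D|+\J|D|\,B\big)\Sigma_3-\tfrac12\big(V\cdot\J\nabla+\J\nabla\cdot V\big).\]
This operator is linear in $u$ and satisfies
\begin{equation}\label{eq.L1}
\|\oL_1[u]\|\lesssim\delta^{-1}|u|_{H^2},\qquad|\oL_1[u]f|_{L^2}\lesssim|u|_{H^3}|f|_{H^1}.
\end{equation}

\begin{Lemma}\label{L.para}
For $s\geq6$, we have $|\Lambda^s\cN(u)-\oL_1[u]\Lambda^su|_{L^2}\lesssim|u|_{H^6}|u|_{H^s}$.
\end{Lemma}
\begin{proof}
Consider the interactions in which $B$ or $V$ has frequency $\eta$ and the other factor has frequency $\xi$, with $|\xi|\geq2\max(1,|\eta|)$. By the mean value theorem, the symbols of both terms are equal to
\[\jp\xi^sJ_\delta(\xi)\Big(\frac{\eta\cdot\xi}{\omega(\eta)}-\omega(\eta)|\xi|\,\Sigma_3\Big)+\cO\big(\jp\xi^s\jp\eta^{3/2}\big),\]
acting on $\widehat u_2(\eta)\widehat u(\xi)$. The other interactions in $\oL_1[u]\Lambda^su$ have symbol $\cO(\jp\xi^s\jp\eta^{3/2})$. By~\eqref{eq.n-a} and~\eqref{eq.n-b}, the other interactions in $\Lambda^s\cN(u)$ have symbol $\cO(\jp{\xi_{\max}}^s\jp{\xi_{\min}}^3)$, where $\xi_{\max}$ is the larger input frequency. We conclude by Young's inequality.
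\end{proof}

\begin{proof}[Proof of Theorem~\ref{T.IN}]
Suppose that the conclusion fails for some $r,R$. By the local theory (Proposition~\ref{P.short} below), there is then a sequence of pairs $(\epsilon,\delta)$, with $\epsilon\to0$ and $\delta\leq\beta\epsilon^2$, for which every solution with $|U(0)-U_0|_{H^s}\leq r$ exists on $[0,T]$ and is bounded there by $R$ in $H^s$. We may assume that $\delta/\epsilon^2\to\beta_0\in[0,\beta]$. All limits are taken along this sequence.

By~\eqref{eq.beta}, there exist $t_*\in[0,T)$, $x_*\in\RR^d$ and $\xi_*\neq0$ such that
\begin{equation}\label{eq.unstable}
B_*^2\,|\xi_*|J(\xi_*)^2>\beta_0,\qquad\text{where }(B_*,V_*)\eqdef(G^\mu_0\psi_{\rm lin},\nabla\psi_{\rm lin})(t_*,x_*).
\end{equation}
If $\beta_0=0$, we replace $U_0$ by a point at distance at most $r/2$ whose second component is not zero, and we replace $r$ by $r/2$. In that case we can and do take $t_*=0$. We fix
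\[\varsigma\eqdef\big(B_*^2J(\xi_*)^2|\xi_*|^2-\beta_0|\xi_*|\big)^{1/2}>0,\qquad\Gamma\eqdef4+2R/r,\]
and $\tau>0$ such that $e^{\varsigma\tau}>\Gamma^2$. Let $T_\epsilon\eqdef t_*+\tau\delta/\epsilon$. Then $T_\epsilon\to t_*$, and $T_\epsilon\,\epsilon^2/\delta$ is bounded whether or not $\beta_0=0$.

Let $U^1$ be the solution with data $U_0$. Let $S(t,t')$ be the propagator on $L^2$ of $\oL(t)\eqdef\omega\Omega+\oL_1[\epsilon U^1(t)]$. Since $\oL_1$ is bounded and $e^{t\omega\Omega}$ is unitary, $t\mapsto\|S(t,0)\|$ is continuous. The operator $\Omega\oL$ is symmetric, and hence $S^*\Omega S=\Omega$. It follows that $\|S(0,t)\|=\|S(t,0)\|$, and therefore
\begin{equation}\label{eq.sympl}
\|S(t,t')\|\leq\|S(t,0)\|\,\|S(t',0)\|.
\end{equation}

\noindent\emph{Step 1: growth of the propagator.}
Let $\phi$ satisfy $|\phi|_{L^2}=1$ and $\widehat\phi\in\cC_c^\infty$, and set
\[\phi_\delta(x)\eqdef\delta^{-d/4}\phi\big((x-x_*)/\sqrt\delta\big)e^{\ii x\cdot\xi_*/\delta}.\]
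By~\eqref{eq.N1}, $U^1$ differs from the linear solution by $\cO(\epsilon)$ in $H^{s-1}$ on $[0,T]$. The function $\phi_\delta$ concentrates at $x_*$, and $\delta\xi=\xi_*+\cO(\sqrt\delta)$ on its spectrum. Hence, for $e\in\mathbb C^2$ and uniformly in $t\in[t_*,T_\epsilon]$,
\[\Big|\frac\delta\epsilon\oL(t)(\phi_\delta e)-\phi_\delta L_*e\Big|_{L^2}\to0,\qquad
L_*\eqdef\sqrt{\beta_0|\xi_*|}\,\Omega-B_*J(\xi_*)|\xi_*|\Sigma_3-\ii J(\xi_*)V_*\cdot\xi_*.\]
The matrix $L_*$ has an eigenvalue $z$ with real part $\varsigma$. Let $e$ be a corresponding unit eigenvector.

Suppose that $\|S(t,0)\|\leq\Gamma$ on $[0,T_\epsilon]$ along a subsequence. We apply Duhamel's formula to $e^{z\epsilon(t-t_*)/\delta}\phi_\delta e$ on $[t_*,T_\epsilon]$. With~\eqref{eq.sympl} this gives $e^{\varsigma\tau}\leq\Gamma^2+o(1)$, which is false. So for small $\epsilon$ there is a first time $t_1\leq T_\epsilon$ at which $\|S(t_1,0)\|=\Gamma$. By~\eqref{eq.sympl}, $\|S(t,t')\|\leq\Gamma^2$ for $t,t'\in[0,t_1]$.

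\medskip\noindent\emph{Step 2: choice of the perturbation.}
Let $\Pi=\one_{|D|\leq\epsilon^{-3/4}}$. By~\eqref{eq.L1}, $\|\oL_1[\epsilon U^1]\Pi\|\lesssim\epsilon^{1/4}$. The formula
\[S(t_1,0)\Pi=e^{t_1\omega\Omega}\Pi+\int_0^{t_1}S(t_1,t)\,\oL_1[\epsilon U^1(t)]\,\Pi\,e^{t\omega\Omega}\dd t\]
shows that $\|S(t_1,0)\Pi\|\leq2$ for small $\epsilon$. Thus there is a real-valued $Y$ with
\[|Y|_{L^2}=1,\qquad\Pi Y=0,\qquad|S(t_1,0)Y|_{L^2}\geq\Gamma-3.\]

\noindent\emph{Step 3: comparison with the nonlinear flow.}
Let $U^2$ be the solution with data $U_0+r\Lambda^{-s}Y$, and let $W=U^2-U^1$. For $k\in\{s-1,s-2\}$, estimate~\eqref{eq.N1} gives
\[\sup_{[0,T]}|W|_{H^k}\lesssim\epsilon^{3(s-k)/4}+\epsilon\sup_{[0,T]}|W|_{H^{k+1}}.\]
Since $|W|_{H^s}\leq2R$, we obtain $|W|_{H^{s-2}}\lesssim\epsilon^{3/2}$. By Lemma~\ref{L.para} and~\eqref{eq.L1},
\[|(\partial_t-\oL)\Lambda^sW|_{L^2}\lesssim|\oL_1[\epsilon W]\Lambda^sU^2|_{L^2}+\epsilon\lesssim\epsilon^{5/2}/\delta+\epsilon.\]
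The integral of the right-hand side over $[0,T_\epsilon]$ is $\cO(\epsilon^{1/2})$. Therefore
\[2R\geq|W(t_1)|_{H^s}\geq r(\Gamma-3)-o(1)=2R+r-o(1),\]
which is a contradiction.
\end{proof}

\section{Well-posedness results and proof of Theorem~\ref{T.WP}}\label{S.WP}

Theorem~\ref{T.WP} follows from two propositions. The first is the semilinear theory; see~\cite[Proposition~6.1]{DM} for a more precise statement when $\mu<\infty$.

\begin{Proposition}\label{P.short}
Let $s\geq4$ and $u_0\in H^s$. Equation~\eqref{eq.u} has a unique maximal solution $u\in\cC([0,T^\star);H^s)\cap\cC^1([0,T^\star);H^{s-1})$ with $u(0)=u_0$. It conserves $\cH$, and $|u|_{H^4}$ is unbounded if $T^\star<\infty$. There is $c=c(s,J)>0$ such that the solution exists and satisfies $|u(t)|_{H^s}\leq2|u_0|_{H^s}$ as long as $t(1+\delta^{-1})|u_0|_{H^4}\leq c$.
\end{Proposition}
\begin{proof}
The group $e^{t\omega\Omega}$ is unitary on $H^s$. In view of the tame estimate~\eqref{eq.N2}, the contraction principle and Gr\"onwall's lemma apply to Duhamel's formula. The functional $\cH$ is conserved because $\omega\Omega$ is skew-symmetric.
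\end{proof}

The second proposition is the main estimate of this work.

\begin{Proposition}\label{P.large}
Let $s\geq6$ and $\gamma\in(0,1)$. There is $C_0=C_0(s,\gamma)\geq1$ with the following property. For every $K>0$ there exist $A_0\in(0,1]$ and $C_1>0$, independent of $\mu$ and $\delta$, such that any solution $u\in\cC([0,T];H^s)$ to~\eqref{eq.u} which satisfies $|u|_{H^6}\leq A_0$ and
\begin{equation}\label{eq.hyp}
|u|_{H^6}\leq K\sqrt\delta,\qquad|B|_{L^\infty}|J_\delta\,\omega|_{L^\infty}\leq1-\gamma
\end{equation}
on $[0,T]$ also satisfies
\[|u(t)|_{H^s}^2\leq C_0\,|u(0)|_{H^s}^2\exp\Big(C_1\int_0^t|u(t')|_{H^6}^2\dd t'\Big),\qquad0\leq t\leq T.\]
\end{Proposition}

\begin{proof}[Proof of Theorem~\ref{T.WP}]
Since $\beta_\star(T)\leq j_\star^2M^2$, there is $\gamma>0$, depending only on $j_\star M$ and $\theta$, such that
\[\big(\beta_\star(T)/(\beta_\star(T)+\theta)\big)^{1/2}\leq1-2\gamma.\]
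Set $R=2C_0(6,\gamma)^{1/2}M$ and $K=R/\sqrt\theta$. Let $[0,T']\subset[0,T]$ be an interval on which the solution exists and $|u|_{H^6}\leq R\epsilon$. The first condition in~\eqref{eq.hyp} holds there. For the second, we use $|J_\delta\,\omega|_{L^\infty}\leq j_\star\delta^{-1/2}$ and Lemma~\ref{L.lin}:
\[|B|_{L^\infty}|J_\delta\,\omega|_{L^\infty}\leq1-2\gamma+Cj_\star\theta^{-1/2}\big(\nu^{1/2}R+C_\nu R^2T_0^{1/2}\big).\]
This is at most $1-\gamma$ if we choose first $\nu$ and then $T_0$ small enough.

Let $A_0$ and $C_1$ be valid in Proposition~\ref{P.large} for both indices $6$ and $s$. We reduce $T_0$ so that $e^{C_1R^2T_0}\leq2$. If $R\epsilon\leq A_0$, the proposition gives $|u|_{H^6}\leq R\epsilon/\sqrt2$ on $[0,T']$. By continuity and Proposition~\ref{P.short}, we may therefore take $T'=T$. Proposition~\ref{P.large} with index $s$ then gives the stated bound.

If $R\epsilon>A_0$, then $\delta\geq\theta(A_0/R)^2$ and $T\leq T_0(R/A_0)^2$. In this case the result follows from Proposition~\ref{P.short} after a further reduction of $T_0$.
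\end{proof}

The rest of the paper is the proof of Proposition~\ref{P.large}. We construct one energy for each dyadic block of frequencies, and then sum over the blocks. From now on $A\eqdef|u|_{H^6}\leq1$ and~\eqref{eq.hyp} holds. Implicit constants may depend on $\gamma$ and $K$, but not on the block.

\subsection{Quasilinearization}

Let $\chi,\chi_1,\chi_2$ be smooth radial functions with values in $[0,1]$, chosen as follows. The function $\chi$ is supported in $\{\frac12\leq|\xi|\leq2\}$ and $\sum_{\lambda\in2^{\mathbb Z}}\chi(\xi/\lambda)^2=1$ for $\xi\neq0$. The function $\chi_k$ equals $1$ on $\{4^{-k}\leq|\xi|\leq4^k\}$ and is supported in $\{\frac124^{-k}\leq|\xi|\leq2\cdot4^k\}$. In Section~\ref{S.NF} we shall fix two absolute constants $c_0\leq1/32$ and $\lambda_0\geq1/c_0$. For dyadic $\lambda\geq\lambda_0$ we set
\begin{gather*}
p=\chi(\cdot/\lambda),\qquad P=p(D),\qquad\Pi_k=\chi_k(D/\lambda),\qquad\kappa=\min(\lambda^{1/2},1+\delta^{-1/2}),\\
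a=|\one_{|D|\geq c_0\lambda/2}\,u|_{L^2},\qquad\cR=\kappa|\Pi_2u|_\rho^2+A^2a^2.
\end{gather*}
The quantity $\cR$ is the size of the errors that we can tolerate. We shall constantly use that
\[1\leq\kappa\leq\lambda^{1/2},\qquad\kappa A\lesssim1,\qquad|f|_\rho\lesssim A|f|_{L^2}.\]

We introduce the Fourier multipliers
\[\varpi=\omega\Pi_2+\lambda^{1/2}(1-\Pi_2),\qquad\oM=\J\omega\Pi_2,\qquad\oN=\J\nabla\Pi_2.\]
Since $|J_\delta(\xi)|\lesssim\kappa\lambda^{-1/2}$ for $|\xi|\approx\lambda$, their symbols satisfy
\begin{equation}\label{eq.symbols}
\varpi\approx\lambda^{1/2},\quad|\oM|\lesssim\kappa,\quad|\oN|\lesssim\kappa\lambda^{1/2},\quad|\nabla\varpi|+|\nabla\oM|\lesssim\lambda^{-1/2},\quad|\nabla\oN|\lesssim1.
\end{equation}
For a function $b$, let $X[b]=\frac12(b\oM+\oM b)$. The operators governing the block are
\[X=X[B],\qquad\oT=\tfrac12(V\cdot\oN+\oN\cdot V),\qquad\oK=\Omega-X\Sigma_3,\qquad\oL=\varpi\oK-\oT.\]
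The operator $\oT$ is skew-adjoint. The operator $X$ is self-adjoint, and $\|X\|\leq1-\gamma$ by~\eqref{eq.hyp}.

We use the following classes of operators, which may be matrix-valued. Membership is always understood with uniform constants, and $\cO(c)$ denotes an operator of norm $\lesssim c$.
\begin{itemize}
\item $\sM$ consists of the scalar Fourier multipliers which preserve real functions and satisfy $|m|_{L^\infty}+\lambda|\nabla m|_{L^\infty}\lesssim1$.
\item $\sQ$ consists of the operators ${\sf Q}$ with $\|{\sf Q}\|+\sum_j\|[x_j,{\sf Q}]\|\lesssim1$. It contains $\sM$.
\item $\sF$ consists of the operators $F(X)$, where $F$ is holomorphic and $|F|\lesssim1$ on $\{|z|<1-\gamma/2\}$.
\item $\sW$ consists of the operators $\oW$ with $|\oW f|_{L^2}+|\oW^*f|_{L^2}\lesssim|f|_\rho$. They are $\cO(A)$. We write $\sW_1$ for those which depend linearly on $u$.
\item $\sE$ consists of the sums ${\sf E}_1+{\sf E}_2$, where ${\sf E}_1=\cO(A)$ is linear in $u$ and
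\[|({\sf E}_2f,f)|\lesssim\kappa|f|_\rho^2+A^2|f|_{L^2}^2.\]
It contains $\sW_1$, $\cO(A^2)$ and $\kappa\sW\sW$, where $\sW\sW$ denotes finite sums of products of two elements of $\sW$.
\end{itemize}

\begin{Lemma}\label{L.calc}
\begin{enumerate}
\item[(i)] We have $\sQ\sW\sQ\subset\sW$. If $b$ is a coefficient and $m\in\sM$, then
\[b,\quad\lambda[m,b],\quad\kappa^{-1}X[b],\quad[\varpi,X[b]],\quad\kappa^{-1}\lambda^{-1/2}\oT\]
belong to $\sW_1$. Moreover $[\oT,X]\in\kappa\sW\sW$.
\item[(ii)] If $|b|_3\leq1$, in the notation of Lemma~\ref{L.weight}, then
\[\|X[b]\|\lesssim\kappa,\quad\|[\varpi,X[b]]\|\lesssim1,\quad\|[X,X[b]]\|\lesssim A,\quad\|[\oT,X[b]]\|\lesssim\kappa A.\]
If $h$ is such a function $b$ or an element of $\sM$, then
\[\|[\varpi,h]\|\lesssim\lambda^{-1/2},\qquad\|[X,h]\|\lesssim\lambda^{-1/2}A,\qquad\|[\oT,h]\|\lesssim A.\]
\item[(iii)] We have $\sF\subset\sQ$ and $\sF\sW_1\sF\subset\sE$. If $F(X)\in\sF$, then $F(X)-F(0)\in\kappa\sW$.
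\end{enumerate}
\end{Lemma}
\begin{proof}
For (i) and (ii), we expand each commutator by the Leibniz rule. Every resulting term contains exactly one commutator of a multiplier with a function. We then apply Lemma~\ref{L.weight} and~\eqref{eq.symbols}. For example, a typical term in $[\oT,X]$ is
\[[V_j\oN_j,B\oM]=V_j[\oN_j,B]\oM-B[\oM,V_j]\oN_j.\]
Here $[\oN_j,B]\in\sW$, $\oM\in\kappa\sQ$, $[\oM,V_j]\in\lambda^{-1/2}\sW$ and $\oN_j\in\kappa\lambda^{1/2}\sQ$. Hence both terms are in $\kappa\sW\sW$.

For (iii), we have $\|[x_j,X]\|\lesssim1$, and hence $\|[x_j,X^n]\|\lesssim n(1-\gamma)^{n-1}$. Summing the power series of $F$ gives $\sF\subset\sQ$. Next, $F(X)-F(0)\in X\sF\subset\kappa\sW$. Finally, if $\oW\in\sW_1$, then $F_1(X)\oW F_2(X)-F_1(0)\oW F_2(0)\in\kappa\sW\sW$.
\end{proof}

We call \emph{admissible source} a function which is quadratic in $u$ and has the form
\[\oW\Pi_2u+\cO_{L^2}(\lambda^{-1/2}Aa),\qquad\oW\in\sW_1.\]
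An admissible source is $\cO_{L^2}(Aa)$.

\begin{Proposition}\label{P.quasi}
For $\Pi\in\{P,\Pi_1\}$, the function $F_\Pi\eqdef(\partial_t-\oL)\Pi u$ is an admissible source. In particular,
\begin{equation}\label{eq.PiN}
|\Pi_1\cN(u)|_{L^2}\lesssim\kappa\lambda^{1/2}|\Pi_2u|_\rho+Aa.
\end{equation}
\end{Proposition}
\begin{proof}
Since $\varpi\Pi=\omega\Pi$, the function $F_\Pi=\Pi\cN(u)+(\varpi X\Sigma_3+\oT)\Pi u$ is quadratic in $u$. We claim that
\begin{equation}\label{eq.block}
\Pi\cN(u)=\begin{pmatrix}-\Pi(\varpi^2B+\nabla\cdot V)\J\Pi_2^2u_1\\[.5ex]\Pi\varpi\J(B\varpi-V\cdot\nabla\varpi^{-1})\Pi_2^2u_2\end{pmatrix}+\cO_{L^2}(\lambda^{-1/2}Aa),
\end{equation}
where $B$ and $V$ act as multiplication operators. Indeed, the two expressions agree on the interactions in which the factor $B$ or $V$ has frequency at most $c_0\lambda$. In $\Pi\cN(u)$, the interactions in which $u_1$ has frequency at most $c_0\lambda$ are controlled by~\eqref{eq.n-a}. Those in which both frequencies exceed $c_0\lambda$ have symbol $\cO(\lambda^{-1/2}\jp{\xi_{\min}}^{7/2})$ by~\eqref{eq.n-b}. On the right-hand side, the interactions in which $B$ or $V$ has frequency $|\eta|>c_0\lambda$ have symbol $\cO(\lambda^{-1/2}\jp\eta^2)$. This proves~\eqref{eq.block}.

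The explicit terms in~\eqref{eq.block}, and those in $-(\varpi X\Sigma_3+\oT)\Pi u$, have the form $\lambda m_1bm_2\Pi_2u_i$ with $m_1,m_2\in\sM$ and $b$ a coefficient. Moving $b$ to the left produces an error in $\sW_1\Pi_2u$. After this operation, both expressions are equal to $-(B\omega^2\Sigma_3+V\cdot\nabla)\J\Pi u$. Hence $F_\Pi$ is admissible. Finally, \eqref{eq.PiN} follows because $\varpi X$ and $\oT$ belong to $\kappa\lambda^{1/2}\sW$.
\end{proof}

\subsection{The normal form}\label{S.NF}

We now compute the cubic correction to $|Pu|_{L^2}^2$ and expand it in powers of $\lambda^{-1/2}$. We write $\int_\triangle$ for the integral over $\{\xi+\xi'+\eta=0\}$, normalized so that $\int_\triangle\widehat f_1(\xi)\widehat f_2(\xi')\widehat f_3(\eta)=\int f_1f_2f_3\dd x$.

\begin{Proposition}\label{P.NF}
There is a continuous cubic form $E_3$ on $H^5$ whose derivative along the linear flow $\partial_tu=\omega\Omega u$ is $-2(Pu,P\cN(u))$. It can be written as
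\begin{equation}\label{eq.E3}
E_3=-(X\Sigma_1Pu,Pu)+\tfrac12\big(X[-\omega^2u_1]\varpi^{-1}\Sigma_3Pu,Pu\big)+2(\oZ\Pi_1u,Pu)+E'+E'',
\end{equation}
where
\begin{itemize}
\item $\oZ$ is a finite sum of \emph{scalar} operators $m\,b$, with $m\in\sM$ and $b$ a coefficient of degree $2$;
\item $E'=\lambda^{-1/2}(\oW\Pi_1u,\Pi_1u)$ with $\oW\in\sW_1$;
\item $E''$ is a finite sum of terms $\int_\triangle c\;\widehat u_i(\xi)\widehat u_j(\xi')\widehat u_l(\eta)$ with
\begin{equation}\label{eq.c}
|c|\lesssim\frac{\lambda\jp\eta^3}{|\xi||\xi'|}\,\one_{|\xi|,|\xi'|\geq c_0\lambda}.
\end{equation}
\end{itemize}
Moreover $|E'|+|E''|\lesssim Aa^2$, and the derivative of $E'+E''$ at $u$ in the direction $\cN(u)$ is $\cO(\cR)$.
\end{Proposition}
\begin{proof}
In this proof a symbol without argument is evaluated at $\xi$, a prime indicates evaluation at $\xi'$, and $\omega_\eta=\omega(\eta)$. We have
\[2\cH_3=\int_\triangle k\;\widehat u_1(\xi)\widehat u_2(\xi')\widehat u_2(\eta),\qquad k=-J_\delta\Big(\frac{\xi'\cdot\eta}{\omega'\omega_\eta}+\omega'\omega_\eta\Big).\]
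Let $w=p^2\omega$. Since $\cN=\omega\Omega\nabla\cH_3$, the quantity $-2(Pu,P\cN(u))$ is the derivative of $2\cH_3$ in the direction $w\Omega u$. In the variables $z_\pm=\widehat u_1\pm\ii\widehat u_2$, the operator $w\Omega$ is the multiplication by $\mp\ii w$, and likewise for $\omega\Omega$. We therefore define $E_3$ by expanding $2\cH_3$ in the monomials $z_\sigma(\xi)z_{\sigma'}(\xi')z_\tau(\eta)$, with $\sigma,\sigma',\tau\in\{\pm1\}$, and multiplying each monomial by
\[\Theta=\frac{\sigma w+\sigma'w'+\tau w(\eta)}{\sigma\omega+\sigma'\omega'+\tau\omega_\eta}.\]
We set $\Theta=0$ unless one of the three frequencies is in ${\rm supp}\,p$. The form $E_3$ is real and has the required derivative.

\medskip\noindent\emph{Step 1: $\Theta$ is bounded.}
Suppose first that one frequency, say $\eta$, satisfies $|\eta|\leq c_0\lambda$. Then $w(\eta)=0$ and $|\xi|,|\xi'|\in[\lambda/4,4\lambda]$. By Lemma~\ref{L.omega},
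\[|\omega-\omega'|+|w-w'|\lesssim\lambda^{-1/2}|\eta|\leq(\jp\eta/\lambda)^{1/2}\omega_\eta.\]
We fix $c_0$ so small that $|\omega-\omega'|\leq\omega_\eta/2$ and $\omega_\eta\leq(\omega+\omega')/2$. Then $|\Theta|\lesssim1$.

Suppose next that all three frequencies exceed $c_0\lambda$. We use Lemma~\ref{L.omega} and the inequality
\[\sqrt x+\sqrt y-\sqrt{x+y}\geq(2-\sqrt2)\sqrt{\min(x,y)}.\]
If $\lambda_0$ is fixed large enough, they show that the denominator of $\Theta$ has modulus $\gtrsim\lambda^{1/2}$. Again $|\Theta|\lesssim1$.

\medskip\noindent\emph{Step 2: two regions which contribute to $E''$.}
If all frequencies exceed $c_0\lambda$, then $|k|$ is at most a constant times the largest one. After naming the largest frequency $\eta$, we obtain~\eqref{eq.c}. If $|\xi|\leq c_0\lambda$, then $|k|\lesssim\lambda^{-1}\jp\xi^2$ by~\eqref{eq.n-a}. After exchanging the names of $\xi$ and $\eta$, we obtain~\eqref{eq.c} again.

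By the symmetry between $\xi'$ and $\eta$, what remains is twice the contribution of the region $|\eta|\leq c_0\lambda$. There $|k|\lesssim\lambda^{1/2}\jp\eta^{1/2}$, and any symbol which is $\cO(\lambda^{-1}\jp\eta^2)$ contributes to $E''$. We write $2\widehat u_1\widehat u_2'=o_++o_-$, with
\[o_\pm=\widehat u_1\widehat u_2'\pm\widehat u_2\widehat u_1',\qquad e_\pm=\widehat u_1\widehat u_1'\pm\widehat u_2\widehat u_2',\]
and we note that
\begin{equation}\label{eq.monomials}
\widehat u_2(\eta)\,o_\pm=\mp\frac14\sum_{\sigma,\tau}\sigma\tau\,z_\sigma z'_{\pm\sigma}z_\tau(\eta),\qquad
\widehat u_1(\eta)\,e_\mp=\frac14\sum_{\sigma,\tau}z_\sigma z'_{\pm\sigma}z_\tau(\eta).
\end{equation}

\noindent\emph{Step 3: the contribution of $o_+$.}
Here $\sigma'=\sigma$. Both $\Theta$ and the monomials are symmetric in $(\xi,\xi')$, so we may replace $k$ by its symmetrization $k_{\rm sym}$. Let $n(\xi)=\xi/\omega(\xi)$. We have
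\[J_\delta\omega'+J_\delta'\omega=\oM+\oM'+(J_\delta-J_\delta')(\omega'-\omega),\qquad J_\delta n'+J_\delta'n=J_\delta(n+n')+(J_\delta'-J_\delta)n.\]
Since $n$ is odd and $\xi'=-\xi-\eta$, Taylor's formula gives
\[k_{\rm sym}=-\tfrac12\omega_\eta(\oM+\oM')+k_1+\cO(\lambda^{-1}\jp\eta^2),\qquad
k_1=\frac\eta{2\omega_\eta}\cdot\big(J_\delta(\eta\cdot\nabla)n-(J_\delta'-J_\delta)n\big),\]
and $k_1=\cO(\lambda^{-1/2}\jp\eta^{3/2})$. The identity $w+w'=pp'(\omega+\omega')+(p-p')(p\omega-p'\omega')$ gives
\[\Theta=pp'\Big(1-\sigma\tau\frac{\omega_\eta}{2\omega}+\frac{\omega_\eta^2}{4\omega^2}\Big)+\cO(\lambda^{-3/2}\jp\eta^{3/2}).\]
By~\eqref{eq.monomials}, and up to contributions to $E''$, the integrand is therefore
\[-\tfrac12(\oM+\oM')pp'\Big(\omega_\eta\widehat u_2(\eta)\,o_++\frac{\omega_\eta^2\widehat u_1(\eta)}{2\omega}\,e_-+\frac{\omega_\eta^3\widehat u_2(\eta)}{4\omega^2}\,o_+\Big)+k_1pp'\,\widehat u_2(\eta)\,o_+.\]
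The first two terms give the first two terms of~\eqref{eq.E3}. The other two correspond to matrices whose entries are sums of operators $\lambda^{-1/2}m_1bm_2$ and $\lambda^{1/2}m_1[\J\Pi_2,V_j]m_2$, with $m_1,m_2\in\sM$ and $b$ a coefficient. They contribute to $E'$.

\medskip\noindent\emph{Step 4: the contribution of $o_-$.}
Here $\sigma'=-\sigma$. Taylor's formula gives
\[\Theta=-\sigma\tau\frac{\eta\cdot\nabla w}{\omega_\eta}-\frac{(\eta\cdot\nabla w)(\eta\cdot\nabla\omega)}{\omega_\eta^2}+\cO(\lambda^{-3/2}\jp\eta^{3/2}),\]
and in particular $\Theta=\cO(\lambda^{-1/2}\jp\eta^{1/2})$. Similarly,
\[k=k_0+\cO(\lambda^{-1/2}\jp\eta^{3/2}),\qquad k_0=J_\delta\Big(\frac{\eta\cdot n}{\omega_\eta}-\omega_\eta\omega\Big).\]
Up to contributions to $E''$, the integrand is
\[-k_0\frac{\eta\cdot\nabla w}{\omega_\eta}\,\widehat u_1(\eta)\,e_+-k_0\frac{(\eta\cdot\nabla w)(\eta\cdot\nabla\omega)}{\omega_\eta^2}\,\widehat u_2(\eta)\,o_-.\]
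The second term involves coefficients of degree $3$ and multipliers in $\lambda^{-1/2}\sM$, so it contributes to $E'$. In the first term, $e_+=\widehat u(\xi)\cdot\widehat u(\xi')$ and $\nabla w=p\,(2\omega\nabla p+p\nabla\omega)$. It is thus a sum of terms $(b\,m\,Pu,\Pi_1u)$ with $m\in\sM$ and $b$ of degree $2$. This defines $\oZ$.

In the explicit terms of Steps~3 and~4 we remove the restriction $|\eta|\leq c_0\lambda$, keeping both factors $u$ localized by $P$ or $\Pi_1$. The resulting errors contribute to $E''$, because all these symbols are $\cO(\lambda^{-1}\jp\eta^2)$ when $|\eta|>c_0\lambda$. This proves~\eqref{eq.E3}.

\medskip\noindent\emph{Step 5: the remainders.}
The bound $|E'|+|E''|\lesssim Aa^2$ is immediate. We now differentiate in the direction $\cN(u)$. When the derivative falls on $\oW$ in $E'$, or on the factor with frequency $\eta$ in $E''$, the result is $\cO(A^2a^2)$ because $|\cN(u)|_{H^5}\lesssim A^2$. The other terms coming from $E''$ are $\cO(A^2a^2)$ by~\eqref{eq.c} and~\eqref{eq.N3}. The other terms coming from $E'$ are bounded by a constant times $\lambda^{-1/2}|\Pi_1u|_\rho|\Pi_1\cN(u)|_{L^2}$. This is $\cO(\cR)$ by~\eqref{eq.PiN}.
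\end{proof}

\subsection{Energy estimates}

The first term in~\eqref{eq.E3} can be as large as $|Pu|_{L^2}^2$. We must therefore complete the expansion to all orders in $X$. Define
\[\fs(z)=\frac{1-z\Sigma_1}{(1-z^2)^{1/2}},\qquad\fr(z)=\frac1{2(1-z^2)^{3/2}}.\]
Direct computation gives
\begin{equation}\label{eq.alg}
\fs(z)(\Omega-z\Sigma_3)=(1-z^2)^{1/2}\Omega,\qquad\Sigma_3(\Omega-z\Sigma_3)=\Sigma_1-z,\qquad\fs'(z)=-2\fr(z)(\Sigma_1-z).
\end{equation}
By the spectral theorem,
\begin{equation}\label{eq.coercive}
\sqrt{\gamma/2}\leq\fs(X)\leq\sqrt{2/\gamma}.
\end{equation}
The quadratic form of $\fs(X)$ is the action of the short waves. We add its first adiabatic correction and set
\[\oS\eqdef\fs(X)+\oS_1,\qquad\oS_1\eqdef\fr(X)\dot X\varpi^{-1}\Sigma_3.\]
Here and below, time derivatives are computed from~\eqref{eq.u} and regarded as functions of $u$. By~\eqref{eq.N1},
\[\dot B=-\omega^2u_1+\cO_{H^3}(A^2),\qquad\ddot B=-\omega^3u_2+\cO_{H^3}(A^2).\]
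Since $\dot X=X[\dot B]$ and $\ddot X=X[\ddot B]$, Lemma~\ref{L.calc} gives
\begin{equation}\label{eq.Xdot}
\kappa^{-1}\dot X,\quad\dot X\varpi^{-1},\quad\ddot X\varpi^{-1},\quad[\varpi,\dot X]\ \in\ \sW_1+\cO(A^2),\qquad[X,\dot X]=\cO(A^2).
\end{equation}
In particular, $\oS_1=\cO(A)$.

\begin{Lemma}\label{L.S}
We have $\dot\oS+\oS\oL+\oL^*\oS\in\sE$.
\end{Lemma}
\begin{proof}
The operator in the statement is $\dot\oS+\oS\varpi\oK+\oK^*\varpi\oS+[\oT,\oS]$. Let $F$ be one of the functions $\fs$, $\fr$ and $(1-z^2)^{1/2}$. Let $\partial$ be the time derivative, or the commutator with $\varpi$ or $\oT$. Then
\begin{equation}\label{eq.Cauchy}
\partial\big(F(X)\big)=\frac1{2\pi\ii}\oint_{|z|=1-\gamma/4}F(z)\,(z-X)^{-1}(\partial X)(z-X)^{-1}\dd z,
\end{equation}
and the resolvents belong to $\sF$. We treat four groups of terms, using Lemma~\ref{L.calc} throughout.

\emph{Advection.} Since $[\oT,X]\in\kappa\sW\sW$, formula~\eqref{eq.Cauchy} shows that $[\oT,\fs(X)]\in\sE$ and $[\oT,\fr(X)]=\cO(\kappa A^2)$. Next,
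\[[\oT,\oS_1]=\big([\oT,\fr(X)]\dot X\varpi^{-1}+\fr(X)[\oT,\dot X]\varpi^{-1}+\fr(X)\dot X[\oT,\varpi^{-1}]\big)\Sigma_3.\]
The first term is $\cO(\kappa A^3)$ and the other two are $\cO(\kappa\lambda^{-1/2}A^2)$. All three are $\cO(A^2)$.

\emph{The principal part.} By the first identity in~\eqref{eq.alg},
\[\fs(X)\varpi\oK+\oK^*\varpi\,\fs(X)=[\varpi,(1-X^2)^{1/2}]\Omega-[\varpi,\fs(X)]\oK+\oK^*[\varpi,\fs(X)].\]
As $[\varpi,X]\in\sW_1$, each term is an integral of operators in $\sF\sW_1\sF$, and belongs to $\sE$.

\emph{The adiabatic cancellation.} We commute $\dot X$ to the right in~\eqref{eq.Cauchy}. By~\eqref{eq.Xdot}, this gives
\[\partial_t\big(\fs(X)\big)=\fs'(X)\dot X+\cO(A^2).\]
By the second identity in~\eqref{eq.alg},
\[\oS_1\varpi\oK+\oK^*\varpi\oS_1=\fr(X)\dot X(\Sigma_1-X)+(\Sigma_1-X)\fr(X)\dot X+\oK^*[\varpi,\fr(X)\dot X]\varpi^{-1}\Sigma_3.\]
By the third identity, the first two terms on the right add up to $-\fs'(X)\dot X+\cO(A^2)$. They therefore cancel $\partial_t(\fs(X))$ up to $\cO(A^2)$. The last term is
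\[\oK^*[\varpi,\fr(X)]\dot X\varpi^{-1}\Sigma_3+\oK^*\fr(X)[\varpi,\dot X]\varpi^{-1}\Sigma_3\ \in\ \cO(A^2)+\sF\sW_1\subset\sE.\]

\emph{The derivative of the correction.} We have
\[\dot\oS_1=\partial_t\big(\fr(X)\big)\dot X\varpi^{-1}\Sigma_3+\fr(X)\ddot X\varpi^{-1}\Sigma_3.\]
By~\eqref{eq.Xdot} and~\eqref{eq.Cauchy}, the first term is in $\kappa\sW\sW+\cO(\kappa A^3)$ and the second is in $\sF\sW_1+\cO(A^2)$. Both belong to $\sE$.
\end{proof}

We can now define the energy of the block. Let $\Gamma\geq1$ be a constant to be chosen, let $g=g[u]$ be as in~\eqref{eq.rho}, and set
\[y\eqdef Pu+\oZ\Pi_1u+\Gamma\kappa\,g\,Pu,\qquad E_\lambda\eqdef(\oS y,y)+E'+E''.\]
Dependence on $\Gamma$ is indicated by a subscript. All other constants are independent of $\Gamma$.

\begin{Proposition}\label{P.block}
We have
\begin{gather}
\big|E_\lambda-(\fs(X)Pu,Pu)\big|\leq C_\Gamma Aa^2,\label{eq.equiv}\\
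\frac{\rm d}{{\rm d}t}E_\lambda\leq C\kappa|\Pi_2u|_\rho^2-\sqrt{2\gamma}\,\Gamma\kappa|Pu|_\rho^2+C_\Gamma A^2a^2.\label{eq.dE}
\end{gather}
\end{Proposition}
\begin{proof}
Since $\oZ=\cO(A)$ and $\kappa|g|_{L^\infty}\lesssim\kappa A^2\lesssim A$, we have $|y-Pu|_{L^2}\lesssim_\Gamma Aa$. Together with $\oS_1=\cO(A)$, this gives~\eqref{eq.equiv}. It also gives
\begin{equation}\label{eq.yrho}
\kappa|y|_\rho^2\leq C\kappa|\Pi_2u|_\rho^2+C_\Gamma A^2a^2.
\end{equation}

\noindent\emph{Step 1: the equation for $y$.}
By Proposition~\ref{P.quasi},
\[(\partial_t-\oL)y=F_P+\big(\dot\oZ+[\oZ,\oL]\big)\Pi_1u+\oZ F_{\Pi_1}+\Gamma\kappa\big(\dot g+[g,\oL]\big)Pu+\Gamma\kappa gF_P.\]
The coefficients in $\oZ$ have degree $2$, so $\dot\oZ\in\sW_1+\cO(A^2)$. For any scalar operator $h$,
\[[h,\oL]=[h,\varpi]\Omega-[h,\varpi]X\Sigma_3-\varpi[h,X]\Sigma_3-[h,\oT].\]
We apply Lemma~\ref{L.calc}(ii) with $h=\oZ$. The first term is linear in $u$ and is $\cO(\lambda^{-1/2}A)$, and the others are $\cO(A^2)$. With $h=g$ we obtain $\kappa\|[g,\oL]\|\lesssim\kappa A^2(\lambda^{-1/2}+A)\lesssim A^2$. Finally $\kappa\dot g=-\kappa\rho^2+\cO(A^2)$ by Lemma~\ref{L.g}. Hence
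\[(\partial_t-\oL)y=F-\Gamma\kappa\rho^2Pu+\cO_{L^2,\Gamma}(A^2a),\]
where $F$ is an admissible source.

\medskip\noindent\emph{Step 2: the derivative, up to a cubic form.}
We have
\begin{equation}\label{eq.dSy}
\frac{\rm d}{{\rm d}t}(\oS y,y)=\big((\dot\oS+\oS\oL+\oL^*\oS)y,y\big)+\big((\partial_t-\oL)y,(\oS+\oS^*)y\big).
\end{equation}
By Lemma~\ref{L.S} and~\eqref{eq.yrho}, the first term is $({\sf E}_1Pu,Pu)+\cO(\cR)+\cO_\Gamma(A^2a^2)$, with ${\sf E}_1$ linear in $u$. Since $(\oS+\oS^*)y=2\fs(X)Pu+\cO_{L^2,\Gamma}(Aa)$, the second term is
\[2(F,Pu)+2\big(F,(\fs(X)-1)Pu\big)-2\Gamma\kappa\big(\rho^2Pu,\fs(X)Pu\big)+\cO_\Gamma(A^2a^2).\]
Because $\fs(X)-1\in\kappa\sW$,
\[\big|\big(F,(\fs(X)-1)Pu\big)\big|\lesssim\big(|\Pi_2u|_\rho+\lambda^{-1/2}Aa\big)\,\kappa|Pu|_\rho\lesssim\cR.\]
By Lemmas~\ref{L.g} and~\ref{L.calc}, $\|[X,\rho]\|\lesssim A^2$, and hence $\|[\fs(X),\rho]\|\lesssim A^2$ as in~\eqref{eq.Cauchy}. We may thus replace $\kappa(\rho^2Pu,\fs(X)Pu)$ by $\kappa(\fs(X)\rho Pu,\rho Pu)$, with an error $\cO(A^2a^2)$. By Proposition~\ref{P.NF}, the time derivative of $E'+E''$ is a cubic form plus $\cO(\cR)$. Altogether,
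\begin{equation}\label{eq.cubic}
\frac{\rm d}{{\rm d}t}E_\lambda=\mathcal K(u)-2\Gamma\kappa\big(\fs(X)\rho Pu,\rho Pu\big)+\cO(\cR)+\cO_\Gamma(A^2a^2),
\end{equation}
where $\mathcal K$ is homogeneous of degree three.

\medskip\noindent\emph{Step 3: the cubic form vanishes.}
The functional $E_\lambda$ is smooth on the open subset of $H^5$ where $\|X\|<1$. The left-hand side of~\eqref{eq.cubic} is its differential at $u$ applied to $\omega\Omega u+\cN(u)$. Thus~\eqref{eq.cubic} is a statement about a single $u\in H^6$ which satisfies $A\leq1$ and~\eqref{eq.hyp}.

We apply it to $\vartheta u$, with $0<\vartheta\leq1$, divide by $\vartheta^3$, and let $\vartheta\to0$. The right-hand side tends to $\mathcal K(u)$, since all its other terms are $\cO(\vartheta^4)$ before the division. On the other hand, $\fs(z)=1-z\Sigma_1+\cO(z^2)$ and $\fr(0)=\frac12$. By~\eqref{eq.E3}, the Taylor expansion of $E_\lambda$ at the origin is therefore $|Pu|_{L^2}^2+E_3(u)$, up to quartic terms. The linear flow preserves $|Pu|_{L^2}^2$. So the left-hand side tends to the sum of $2(Pu,P\cN(u))$ and of the derivative of $E_3$ along the linear flow. This sum is zero by Proposition~\ref{P.NF}.

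Hence $\mathcal K=0$, and~\eqref{eq.dE} follows from~\eqref{eq.cubic} and~\eqref{eq.coercive}.
\end{proof}

\subsection{Proof of Proposition~\ref{P.large}}

We now display the dependence on $\lambda$. All sums run over dyadic $\lambda\geq\lambda_0$. Since $s>0$,
\begin{equation}\label{eq.sums}
\sum\lambda^{2s}a_\lambda^2\lesssim|u|_{H^s}^2\approx|u|_{L^2}^2+\sum\lambda^{2s}|P_\lambda u|_{L^2}^2,
\end{equation}
with constants depending only on $s$.

The function $\Pi_{2,\lambda}u$ is the sum of $\Pi_{2,\lambda}P_{\lambda'}^2u$ over a bounded number of dyadic $\lambda'\approx\lambda$. For these, $\kappa_{\lambda'}\approx\kappa_\lambda$ and $\Pi_{2,\lambda}P_{\lambda'}\in\sQ$. Indices $\lambda'<\lambda_0$ occur only when $\lambda\lesssim1$. Lemma~\ref{L.weight}(i) therefore gives
\begin{equation}\label{eq.absorb}
\sum\lambda^{2s}\kappa_\lambda|\Pi_{2,\lambda}u|_\rho^2\leq C_s\sum\lambda^{2s}\kappa_\lambda|P_\lambda u|_\rho^2+C_sA^2|u|_{L^2}^2.
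\end{equation}
These sums are finite because $\kappa_\lambda\leq1+\delta^{-1/2}$. We fix $\Gamma$ so that $\sqrt{2\gamma}\,\Gamma\geq CC_s$, where $C$ is the constant in~\eqref{eq.dE}.

The low frequencies are controlled by the Hamiltonian. We set
\[E\eqdef2\cH(u)+\sum\lambda^{2s}E_\lambda.\]
We have $|\cH_3|\lesssim A|u|_{H^s}^2$. By~\eqref{eq.coercive}, \eqref{eq.equiv} and~\eqref{eq.sums}, there is $c=c(s,\gamma)\in(0,1]$ such that
\[c\,|u|_{H^s}^2\leq E\leq c^{-1}|u|_{H^s}^2,\]
provided that $A\leq A_0$ with $A_0$ small enough. Only $A_0$ depends on $K$ and $\Gamma$.

Since $u\in\cC^1([0,T];H^5)$, each $E_\lambda$ is continuously differentiable in time. We integrate~\eqref{eq.dE} in time, multiply by $\lambda^{2s}$ and sum. By~\eqref{eq.absorb} and the choice of $\Gamma$, the negative terms absorb the weighted errors. As $\cH$ is conserved, we obtain
\[E(t)\leq E(0)+C\int_0^t|u(t')|_{H^6}^2|u(t')|_{H^s}^2\dd t'.\]
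Gr\"onwall's lemma gives Proposition~\ref{P.large} with $C_0=c^{-2}$. This completes the proof of Theorem~\ref{T.WP}.\qed

\end{document}
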